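# GEOMETRIC TRANSPORT ALONG ARBITRARY CAUSAL WORLD LINES IN STATIONARY AXISYMMETRIC SPACETIMES

Claude

*Autonomous unpublished manuscript*

**Abstract.** The boost produced by parallel transport along constant speed circular orbits is shown to persist along world lines with no symmetry. In any orthogonally transitive stationary axisymmetric spacetime, a condition on three acceleration vectors forces a steadily growing boost along every causal curve near a given circle. For a Kerr-Newman black hole this happens in the entire region between the horizon and the photon region. The rapidity grows at least at an explicit rate, which equals the surface gravity on the horizon, vanishes where the photon region begins, and is attained by the corotating null circular orbits of the equatorial plane. In contrast, in any connected invariant region reaching the equatorial plane beyond the corotating light ring, every proper orthochronous Lorentz transformation is produced by some timelike round trip. The same method gives the least total acceleration needed to remain inside that ring.

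## 1. Introduction

Much of what is known about parallel transport near a rotating black hole comes from circular orbits. Along them the connection is constant in a symmetry adapted frame, so the transport is a matrix exponential whose eigenvalues give a boost rate and a rotation rate. Far from the hole a sufficiently fast orbit is dominated by the rotation. Near the horizon the boost dominates at every allowed speed.

It is not clear from this how much of the picture is due to the symmetry of the orbits. An observer who changes speed, radius or latitude composes Lorentz transformations which do not commute, and a product of boosts may well be a rotation. One may therefore ask whether suitable maneuvers can undo the boost, and if so, how far from the hole the observer must go to perform them.

Holonomy around circles was studied by Rothman et al. [1] for the Schwarzschild spacetime, and by Maartens et al. [2] and Bini et al. [3] for the Kerr equatorial plane. Bini, Cherubini, Cruciani and Jantzen [4] solved the transport equations along nonnull constant speed circular orbits in all orthogonally transitive stationary axisymmetric spacetimes. For Kerr they plotted a surface, labeled II, inside of which all timelike such orbits are boost-dominated. The corresponding frames were completed in [5], and circles in Gödel-type spacetimes have recently been treated in [6]. The other explicitly solved case is that of Kerr geodesics [7, 8]. All of these results depend on integrating the transport equations along a special family of curves.

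The present article removes that restriction by replacing integration with a sharp differential inequality. Section 3 extends the boost zones of [4] to arbitrary motion near a circle in the general spacetime. Section 5 contains the main result, Eq. (19), which bounds the boost along every causal curve between the Kerr-Newman horizon and the photon region, a region larger than the interior of surface II. Section 6 shows that beyond the corotating light ring there is no restriction on the transport at all. Together these results decide the question for every radial shell and for the neighborhood of every circle. Section 7 applies the calculation to the acceleration of an observer.

The use of a monotone indefinite form to prove exponential growth is borrowed from the theory of hyperbolic dynamical systems [9, 10]. The recurrence argument in section 6 comes from control theory on Lie groups [11].

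## 2. Induced connection on causal world lines

Consider the line element

$$
ds^2=-N^2dt^2+g_{\phi\phi}(d\phi+N^\phi dt)^2+g_{rr}dr^2+g_{\theta\theta}d\theta^2 ,\qquad N>0, \tag{1}
$$

with coefficients depending only on $r$ and $\theta$. The word "invariant" will refer to the group of translations in $t$ and $\phi$. Off the axis each orbit of this group is a timelike cylinder, the history of a circle of fixed $(r,\theta)$.

A world line will mean a piecewise smooth future-directed causal curve. It is parametrized by $t$, with tangent $\xi$, and a dot denotes $d/dt$. In an invariant orthonormal frame with connection forms $\omega^\alpha{}_\beta$, a parallel transported vector satisfies

$$
\dot X^\alpha=A^\alpha{}_\beta X^\beta,\qquad A^\alpha{}_\beta=-\omega^\alpha{}_\beta(\xi). \tag{2}
$$

On a constant speed circular orbit $A$ is constant, with eigenvalues $\pm\sigma_B$ and $\pm i\sigma_R$. As in [4], the orbit is boost-dominated if $I_2=\sigma_B^2-\sigma_R^2>0$ and singular if $\sigma_B=\sigma_R=0$. Here the rates are measured per unit $t$, so that null orbits are included.

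Call a world line a *round trip* if it ends at its initial values of $r$ and $\theta$. Its holonomy $\Lambda$ is the parallel transport followed by a symmetry which carries the final point back to the initial one. This Lorentz transformation has eigenvalues $e^{\pm\beta}$ and $e^{\pm i\vartheta}$, and the rapidity $\beta\ge0$ will be called the boost of the round trip. An arc of a constant speed circular orbit has $\beta=\sigma_B\Delta t$.

To estimate $\beta$ in general, take an invariant unit spacelike vector field $w$ and a parallel transported future-pointing null vector $X$, and let

$$
J=-w\cdot X,\qquad \dot J=-X\cdot\nabla_\xi w . \tag{3}
$$

Suppose that along the world line

$$
\dot J\ \ge\ \sigma(t)\,|J|,\qquad \sigma\ge 0, \tag{4}
$$

for every such $X$. If $J$ is initially positive, it then grows by at least the factor $\exp\int\sigma\,dt$. Since $w$ is invariant, on a round trip the same estimate applies again to $\Lambda X$, so that $J(\Lambda^nX)\ge J(X)\exp(n\int\sigma\,dt)$ for all $n$. As $J$ is linear in $X$, the spectral radius $e^\beta$ of $\Lambda$ is at least $\exp\int\sigma\,dt$. Thus

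$$
\beta\ \ge\ \int\sigma\,dt . \tag{5}
$$

A similar bound holds for a world line which does not return. Let $u$ be a field of observer 4-velocities orthogonal to $w$, and let $\chi$ be the relative rapidity between the final $u$ and the parallel transport of the initial $u$. Starting from $X=u-w$, for which $J=1$, one finds at the final point $e^\chi\ge-u\cdot X\ge J$. Hence $\chi\ge\int\sigma\,dt$.

## 3. Circular orbits of variable speed and the acceleration plane

Choose the frame so that $e_0,e_3$ span the velocity plane, tangent to the cylinders, while the unit vectors $e_1,e_2$ along $\partial_r,\partial_\theta$ span the acceleration plane. For $\xi$ in the velocity plane, $A$ only connects these two planes with each other. Indeed $\xi$ extends to a Killing field $K$ which commutes with the frame, so $\nabla_\xi e_\alpha=\nabla_{e_\alpha}K$, and $dK^\flat$ has only mixed components by (1).

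With $P_\pm=e_0\pm e_3$, the connection along a cylinder is therefore determined by three vectors in the acceleration plane,

$$
a_\pm=\nabla_{P_\pm}P_\pm,\qquad b=\nabla_{P_+}P_-=\nabla_{P_-}P_+ . \tag{6}
$$

In the frame of the zero angular momentum observers, $a_\pm$ are the photon accelerations of [4], and $b/2$ is the center $a_0$ of the acceleration hyperbola described there. A boost of the pair $e_0,e_3$ multiplies $a_\pm$ by positive factors and leaves $b$ unchanged.

For a tangent $\xi=\xi^+P_++\xi^-P_-$, define

$$
L_+=\nabla_\xi P_+=\xi^+a_++\xi^-b,\qquad L_-=\nabla_\xi P_-=\xi^+b+\xi^-a_- . \tag{7}
$$

Writing $X=X^+P_++X^-P_-+X_\perp$ and using $P_+\cdot P_-=-2$, Eq. (2) becomes

$$
\dot X_\perp=-X^+L_+-X^-L_-,\qquad \dot X^\pm=-\tfrac12 L_\mp\cdot X_\perp . \tag{8}
$$

At constant speed $\ddot X_\perp=\frac12(L_+\otimes L_-+L_-\otimes L_+)X_\perp$. The eigenvalues of this symmetric matrix are $\sigma_B^2$ and $-\sigma_R^2$, so

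$$
\sigma_B^2=\tfrac12\big(\|L_+\|\|L_-\|+L_+\cdot L_-\big),\qquad
\sigma_R^2=\tfrac12\big(\|L_+\|\|L_-\|-L_+\cdot L_-\big). \tag{9}
$$

These are the rates of [4] in a form valid for every causal type. In particular $I_2=L_+\cdot L_-$, and an orbit is singular exactly when $L_+$ or $L_-$ vanishes.

Now allow the speed to vary, with $\xi^\pm(t)\ge0$. Suppose that the three vectors (6) lie in an open half-plane, so that for some unit vector $w$ in the acceleration plane

$$
w\cdot a_+>0,\qquad w\cdot b>0,\qquad w\cdot a_->0 . \tag{10}
$$

A future-pointing null vector has $X^\pm\ge0$ and $|J|\le\|X_\perp\|=2(X^+X^-)^{1/2}$. Eq. (8) and the inequality between the arithmetic and geometric means then give

$$
\dot J=X^+\,w\cdot L_++X^-\,w\cdot L_-\ \ge\ \big[(w\cdot L_+)(w\cdot L_-)\big]^{1/2}|J| , \tag{11}
$$

which is of the form (4).

The world line need not stay on the cylinder. The surfaces of constant $t$ and $\phi$ are totally geodesic, being fixed by a simultaneous reflection of $t$ and $\phi$. One can therefore extend $w$ to an invariant unit field in the acceleration plane whose covariant derivatives along $e_1$ and $e_2$ vanish on the given cylinder.

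On that cylinder the equality in (11) then holds for all future causal $\xi$, with $L_\pm$ computed from the projection of $\xi$ onto the velocity plane. By (10), $\dot J$ is strictly positive on the compact set of pairs $(\xi,X)$ normalized by $dt(\xi)=X^0=1$. By continuity $\dot J\ge\sigma_0X^0\ge\sigma_0|J|$ on nearby cylinders, for some constant $\sigma_0>0$. Eq. (5) now gives the first result.

*A circle satisfying (10) has an invariant neighborhood in which every round trip has $\beta\ge\sigma_0\Delta t$, with $\sigma_0>0$ independent of the trip.*

By (9), the two null circular orbits are boost-dominated exactly when $a_\pm\cdot b>0$, and then (10) holds with $w=b/\|b\|$. The result thus applies wherever all causal circular orbits are boost-dominated.

If $\theta=\pi/2$ is a plane of reflection symmetry, the estimate becomes exact. There the vectors (6) are radial, and boost domination of all causal circular orbits means that their radial components have a common strict sign. Take $w=\pm e_1$ accordingly. The radial lines in this plane are geodesics, so $\nabla_{e_1}w=0$ and (11) holds for arbitrary motion in the plane. The rate in (11) is now precisely the $\sigma_B$ of (9).

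*In an equatorial annulus where all causal circular orbits are boost-dominated, every round trip has $\beta\ge\int\sigma_B\,dt$, where $\sigma_B$ belongs to the circular orbit with the same instantaneous radius and angular velocity. Equality holds for constant speed circular orbits.*

## 4. Circular orbits in the Kerr-Newman spacetime

Consider the exterior $r>r_+$ of a black hole with mass $m$, rotation parameter $a\ge0$ and charge $Q$, where $a^2+Q^2<m^2$. The calculations are simplest in the Carter frame [12], whose connection is listed in Table 1 and verified in appendix A. Throughout the exterior one has $0<\delta<x$ and $a<m<r$.

---

**Table 1.** The Carter frame, with the abbreviations $\Delta=\delta^2=r^2-2mr+a^2+Q^2$, $x=r-m$, $(c,s)=(\cos\theta,\sin\theta)$ and $\Sigma=r^2+a^2c^2$.

$$
\omega^0=\frac{\delta}{\sqrt\Sigma}(dt-as^2d\phi),\quad
\omega^1=\frac{\sqrt\Sigma}{\delta}dr,\quad
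\omega^2=\sqrt\Sigma\,d\theta,\quad
\omega^3=\frac{s}{\sqrt\Sigma}\big[(r^2+a^2)d\phi-a\,dt\big]
$$

$$
dt=T_0\,\omega^0+T_3\,\omega^3,\qquad T_0=\frac{r^2+a^2}{\delta\sqrt\Sigma},\qquad T_3=\frac{as}{\sqrt\Sigma}
$$

$$
\begin{aligned}
\omega^0{}_1&=f\omega^0-p\,\omega^3, &\omega^0{}_2&=-h\,\omega^0-j\,\omega^3, &\omega^0{}_3&=-p\,\omega^1+j\,\omega^2,\\
\omega^1{}_2&=-h\,\omega^1-k\,\omega^2, &\omega^1{}_3&=-p\,\omega^0-k\,\omega^3, &\omega^2{}_3&=-j\,\omega^0-l\,\omega^3
\end{aligned}
$$

$$
(f,k,p,h,j,l)=\Sigma^{-3/2}\Big(\frac{\Sigma x}{\delta}-r\delta,\ \ r\delta,\ \ ars,\ \ a^2sc,\ \ ac\delta,\ \ (r^2+a^2)\frac cs\Big)
$$

---

The three acceleration vectors are

$$
a_\pm=(f-k\mp2p)\,e_1-(l+h\pm2j)\,e_2,\qquad b=(f+k)\,e_1+(l-h)\,e_2 , \tag{12}
$$

where $f+k=x/(\delta\sqrt\Sigma)>0$ and $l-h=c/(s\sqrt\Sigma)$. Their determinants in the acceleration plane are

$$
a_\pm^1b^2-a_\pm^2b^1=\frac{2c}{s\,\delta\,\Sigma^2}\Big[x(r^2+a^2)-r\Delta\mp mas\,\delta\Big]. \tag{13}
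$$

Since $\delta<x$, the bracket exceeds $x(r^2+a^2-rx-ma)=x[m(r-a)+a^2]>0$.

Off the equatorial plane, $a_+$ and $a_-$ therefore lie strictly on the same side of the line spanned by $b$. The unit normal to that line on this side, tilted slightly towards $b$, satisfies (10). Thus *every circle off the equatorial plane satisfies the half-plane condition*, however far it is from the hole. Eq. (13) also shows that $L_\pm$ cannot vanish there for $\xi\ne0$. Singular orbits of any causal type are consequently confined to the equatorial plane, as was stated for Kerr in [4].

The radial component of $a_+$ is $(f+k)(1-G)$, where

$$
G=\frac{2(k+p)}{f+k}=\frac{2r\delta(\delta+as)}{x\,\Sigma}. \tag{14}
$$

At fixed $\theta$ this function increases strictly from $0$ at the horizon to $2$ at infinity. To see this, note that $\delta/x$ is increasing and that $\delta+as<r$, so

$$
\partial_r\ln\frac{r(\delta+as)}{\Sigma}=\frac1r+\frac{x}{\delta(\delta+as)}-\frac{2r}{\Sigma}>\frac1r+\frac1r-\frac2r=0 .
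$$

The photon region, which is filled by the null geodesics of constant $r$, is given by $(4r\Delta-\Sigma\Delta')^2\le16a^2r^2\Delta s^2$ (Eq. (16) of [13]). Its inner boundary is therefore $G=1$, and

$$
\mathcal B=\{r>r_+,\ G<1\}
$$

is exactly the region between the horizon and the photon region.

In the equatorial plane $G=1$ at a single radius $r_{II}$, where $a_+=0$. This is the corotating light ring. Equatorial circles with $r<r_{II}$ satisfy (10) with $w=e_1$. Since $G(r,\theta)\le G(r,\pi/2)$, the region $\mathcal B$ contains the whole shell $r_+<r<r_{II}$.

The region $\mathcal B$ also contains the interior of the surface II of [4], on which side $a_+\cdot b>0$. By (12) that inequality reads $(f+k)^2(1-G)>(l+h+2j)(l-h)$, and the right hand side is nonnegative. The inclusion is strict off the equatorial plane: surface II meets the horizon at the poles, whereas $\mathcal B$ extends along the axis out to the polar photon orbits.

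## 5. The boost zone for arbitrary world lines

In $\mathcal B$ define the rate

$$
\lambda(r,\theta)=\frac{(r-m)\sqrt{1-G}}{r^2+a^2+a\sqrt\Delta\,\sin\theta}. \tag{15}
$$

Equivalently $\lambda=(f+k)\sqrt{1-G}/(T_0+T_3)$, so that

$$
\lambda^2(T_0+T_3)^2+(p+k)^2=(f-p)^2,\qquad f-p>0 . \tag{16}
$$

Take $w=e_1$, so that $J=-X^1$ is the inward radial component of $X$. Table 1 gives

$$
-X\cdot\nabla_\xi e_1=(f\xi^0-p\,\xi^3)X^0-(h\,\xi^1+k\,\xi^2)X^2-(p\,\xi^0+k\,\xi^3)X^3 . \tag{17}
$$

This is to be compared with $\lambda\,dt(\xi)\,|X^1|$ for arbitrary future causal $\xi$ and $X$. By homogeneity one may set $\xi^0=X^0=1$. Introduce

$$
y=|X^1|,\qquad \rho=\big[(X^2)^2+(X^3)^2\big]^{1/2},\qquad z=\rho-X^3,\qquad q=p+\lambda T_3\,y ,
$$

so that $y^2+\rho^2\le1$, $z\ge0$ and $q\ge p\ge0$. The difference of the two expressions is

$$
E=f-\lambda T_0\,y-pX^3-\big[hX^2\,\xi^1+kX^2\,\xi^2+(q+kX^3)\,\xi^3\big].
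$$

The spatial part of $\xi$ has length at most $1$, so the bracket is at most $R$, where

$$
R^2=(q+kX^3)^2+(k^2+h^2)(X^2)^2=(q+k\rho)^2-2qkz+h^2z(2\rho-z).
$$

Because $a|c|\le r$, one has $h^2\le p^2\le pq$. Hence

$$
R^2\le(q+k\rho)^2+2pqz\le(q+k\rho+pz)^2 .
$$

When this is substituted into $E$ together with $X^3=\rho-z$, the terms in $z$ cancel, leaving

$$
E\ \ge\ (f-p)-(p+k)\,\rho-\lambda(T_0+T_3)\,y\ \ge\ 0 . \tag{18}
$$

The last step is the Cauchy-Schwarz inequality combined with (16). The resulting bound on $\nabla e_1$ extends by continuity to the axis, where $e_0$ and $e_1$ are smooth. Section 2 now yields the main result.

*Along every causal curve between the Kerr-Newman horizon and the photon region, every parallel transported future-pointing null vector satisfies $\dot J\ge\lambda|J|$. Every round trip in this region has*

$$
\boxed{\ \beta\ \ge\ \int\lambda(r,\theta)\,dt\ >\ 0\ } \tag{19}
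$$

*For any world line in the region, the same integral is a lower bound for the rapidity $\chi$ between the final Carter observer and the parallel transport of the initial one.*

On the horizon $\lambda$ tends to the surface gravity $(r_+-m)/(r_+^2+a^2)$. In the Schwarzschild spacetime

$$
\lambda=\frac{\sqrt{(r-m)(3m-r)}}{r^2}.
$$

The pointwise inequality cannot be improved. Equality holds throughout (18) when $\xi=P_+$, $X^2=0$ and

$$
(X^3,y)=\frac{\big(p+k,\ \lambda(T_0+T_3)\big)}{f-p},
$$

so $\lambda$ is the best constant at each point of $\mathcal B$. Where $G>1$, the choice $\xi=X=P_+$ makes (17) equal to $(f+k)(1-G)<0$, and $J$ is no longer monotone.

The integrated bound is attained as well. On the corotating null circular orbit in the equatorial plane, $\xi=P_+/(T_0+T_3)$, and (9) and (12) give $\sigma_B=\lambda(r,\pi/2)$. Moreover $\lambda(r,\theta)\ge\lambda(r,\pi/2)$ by (14) and (15). For any shell $r_+<r_1\le r\le r_2<r_{II}$ it follows that

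$$
\min_{\text{round trips}}\frac{\beta}{\Delta t}=\min_{r_1\le r\le r_2}\lambda(r,\pi/2). \tag{20}
$$

By continuity of $\sigma_B$, timelike circular orbits come arbitrarily close to this minimum.

When $\xi=X$ is null and tangent to a surface of constant $r$, the nonnegativity of (17) is the condition for a transversely trapping surface introduced by Yoshino et al. [14]. That condition concerns a single photon. The inequality above allows two independent causal vectors, neither of which need be tangent to the surface.

## 6. Transport beyond the corotating light ring

Let $\mathcal D$ be a connected open invariant region of the exterior which meets the equatorial plane at some radius $r>r_{II}$. Since $\mathcal D$ is open, one may assume that $3mr\neq4Q^2$. On the cylinder of this radius set

$$
U=\gamma(e_0+ve_3),\qquad \bar U=\gamma(ve_0+e_3),\qquad \gamma=(1-v^2)^{-1/2}.
$$

The acceleration of $U$ is $\gamma^2(f-2pv-kv^2)e_1$. The quadratic factor equals $(mr-a^2-Q^2)/(r^2\delta)>0$ at $v=0$ and $(f+k)(1-G)<0$ at $v=1$. There is thus a timelike circular geodesic with $0<v<1$, and it has $d\phi/dt>0$. Along it $U$ and $e_2$ are parallel, while

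$$
\nabla_Ue_1=(p+kv)\,\bar U,\qquad \nabla_U\bar U=-(p+kv)\,e_1 . \tag{21}
$$

The transport is a rotation at a nonzero rate in the plane of $e_1$ and $\bar U$. Let $\Lambda_0$ be the holonomy of one revolution in $\phi$.

Now deform this revolution with its endpoints fixed, with variation vector $Y$. Let $\Pi_\tau$ be the parallel transport up to proper time $\tau$. A vector which is parallel along each deformed curve obeys $\nabla_U\nabla_YX=R(U,Y)X$. Integrating gives the standard formula

$$
\Lambda_0^{-1}\,\frac{d\Lambda}{d\epsilon}\bigg|_{\epsilon=0}=\int\Pi_\tau^{-1}R(U,Y)\,\Pi_\tau\,d\tau . \tag{22}
$$

Identify the Lorentz algebra with the bivectors, and let $\mathcal V$ be the span of all possible values of the integrand. Differentiation in $\tau$ shows that $\mathcal V$ is invariant under the generator of the rotations (21), and hence under the rotations themselves.

In the equatorial plane the curvature operator is diagonal on the bivectors $e_\alpha\wedge e_\beta$ (appendix A). Its eigenvalues are

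$$
K_{01}=\frac{2mr-3Q^2}{r^4},\qquad K_{23}=\frac{2mr-Q^2}{r^4}>0,\qquad K_*=-\frac{mr-Q^2}{r^4}<0, \tag{23}
$$

where $K_*$ belongs to the four remaining index pairs. Therefore $\mathcal V$ contains

$$
\begin{aligned}
R(U\wedge\bar U)&=K_*\,U\wedge\bar U,\\
R(U\wedge e_1)&=\gamma^2\big[(K_{01}-v^2K_*)\,U\wedge e_1+v(K_*-K_{01})\,\bar U\wedge e_1\big],\\
R(U\wedge e_2)&=\gamma^2\big[(K_*-v^2K_{23})\,U\wedge e_2+v(K_{23}-K_*)\,\bar U\wedge e_2\big].
\end{aligned} \tag{24}
$$

The first bivector and its rotations give $U\wedge\bar U$ and $U\wedge e_1$. The second then gives $\bar U\wedge e_1$, since $K_*\ne K_{01}$ by the choice of radius. Both coefficients in the third are nonzero. Averaging it over the rotations gives $U\wedge e_2$, and the remainder and its rotations give $\bar U\wedge e_2$ and $e_1\wedge e_2$. Thus $\mathcal V$ is the whole Lorentz algebra.

Using variation vectors supported near suitable points, one can choose six of them for which the integrals (22) are linearly independent. Sufficiently small deformations in this six-parameter family are timelike and stay in $\mathcal D$. By the inverse function theorem their holonomies cover an open neighborhood $\mathcal U$ of $\Lambda_0$.

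Timelike round trips can be performed one after another, so their holonomies form a semigroup. Since $\Lambda_0$ is a rotation, arbitrarily high powers of it come arbitrarily close to the identity. There is therefore an $n\ge1$ with $\Lambda_0^{-n}\in\mathcal U$. The semigroup then contains $\Lambda_0^n\,\mathcal U$, which is a neighborhood of the identity, and so it contains the whole connected Lorentz group.

Any other point of $\mathcal D$ can be joined to this cylinder and back by timelike curves in $\mathcal D$, by moving slowly relative to the zero angular momentum observers. An arc of the circular geodesic can be inserted to restore the initial value of $\phi$. These additions multiply the holonomy by fixed factors on the left and right, which proves the following.

*If a connected open invariant region of the Kerr-Newman exterior meets the equatorial plane beyond the corotating light ring, then at each of its points every proper orthochronous Lorentz transformation is the holonomy of a timelike round trip within the region. The trip may be required to return to the same $r$, $\theta$ and $\phi$.*

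Combined with sections 3–5, this gives two complete classifications.

- *In a shell $r_1<r<r_2$ of the exterior, every round trip has a nonzero boost if $r_2\le r_{II}$. If $r_2>r_{II}$, every proper orthochronous Lorentz transformation occurs.*
- *For an equatorial circle with $r\ge r_{II}$, every such transformation occurs in each connected invariant neighborhood. Every other circle has an invariant neighborhood in which $\beta\ge\sigma_0\Delta t$ for all round trips, with $\sigma_0>0$.*

## 7. The acceleration needed to stay inside the light ring

The total acceleration $\int\|a(U)\|\,d\tau$ measures the fuel consumed by a rocket. Necessary conditions for minimizing it were obtained by Henriques and Natário [15], and the cost of static hovering in the Schwarzschild spacetime is discussed in [16]. Inside the light ring, Eq. (17) gives a global minimum.

Write the 4-velocity of a smooth timelike world line in $r_+<r<r_{II}$ as

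$$
U=\gamma\cosh\eta\,(e_0+v_2e_2+v_3e_3)+\sinh\eta\,e_1,\qquad v^2=v_2^2+v_3^2,\qquad \gamma=(1-v^2)^{-1/2}.
$$

The projection of $e_1$ orthogonal to $U$ has length $\cosh\eta$, so $\|a(U)\|\cosh\eta\ge a(U)^1$. Setting $\xi=X=U$ in (17) then gives

$$
\|a(U)\|\ \ge\ \frac{d\eta}{d\tau}+\gamma^2\cosh\eta\,\Big[f-kv^2-2pv_3-\frac{hv_2\tanh\eta}{\gamma}\Big]. \tag{25}
$$

The last two terms in the bracket have a combined magnitude of at most $v(4p^2+h^2)^{1/2}\le2asv/\Sigma$. Using $\Sigma\ge r^2$ and $s\le1$, the bracket is at least

$$
\frac{rx-\Delta(1+v^2)-2a\delta v}{r\delta\sqrt\Sigma}.
$$

The numerator is at least $rx[1-G(r,\pi/2)]>0$. On the other hand, Table 1 gives

$$
\frac{dt}{d\tau}\le\gamma\cosh\eta\,\frac{r^2+a^2+a\delta v}{\delta\sqrt\Sigma}.
$$

Define

$$
\mu(r)=\min_{0\le v<1}\ \frac{rx-\Delta(1+v^2)-2a\delta v}{r\,(r^2+a^2+a\delta v)\sqrt{1-v^2}} . \tag{26}
$$

The minimum exists and is positive, since the expression is positive and diverges as $v\to1$. Integration of (25) gives

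$$
\int\|a(U)\|\,d\tau\ \ge\ \eta_{\rm final}-\eta_{\rm initial}+\int\mu(r)\,dt . \tag{27}
$$

All of these estimates are equalities on the equatorial circular orbit with the minimizing speed.

*Among all timelike world lines in a shell $r_+<r_1\le r\le r_2<r_{II}$ with equal initial and final radial rapidity $\eta$, the least total acceleration per unit Killing time is $\min_{[r_1,r_2]}\mu$. It is attained by a constant speed equatorial circular orbit.*

For the Schwarzschild spacetime the expression in (26) is $[(3m-r)\gamma+(r-2m)/\gamma]/r^2$, so

$$
\mu=\begin{cases}m/r^2, & 2m<r\le 5m/2,\\[1mm] 2\sqrt{(r-2m)(3m-r)}\,/r^2, & 5m/2\le r<3m.\end{cases} \tag{28}
$$

Static hovering is thus optimal only out to $r=5m/2$. Beyond that radius it is cheaper to orbit, with $\gamma^2=(r-2m)/(3m-r)$, because time dilation outweighs the larger proper acceleration.

## 8. Concluding remarks

The boost found along circular orbits near a black hole cannot be removed by any maneuver between the horizon and the photon region. The circular orbits remain important as the extremal curves: in a shell inside the corotating light ring they minimize both the boost and the total acceleration per unit Killing time. Once the observer can reach the equatorial plane beyond that ring, parallel transport can be steered to any proper orthochronous Lorentz transformation.

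Two questions are left open. For a general metric (1), the half-plane condition has only been shown to be sufficient, although for Kerr-Newman circles it is also necessary. In addition, $\mathcal B$ is exactly where the strict radial estimate holds, but it has not been shown that $\mathcal B$ admits no enlargement away from the equatorial plane in which another choice of $w$ still forces a boost.

## Appendix A. Connection and curvature in the Carter frame

Differentiating the 1-forms of Table 1, and using $d\phi=a\,\omega^0/(\delta\sqrt\Sigma)+\omega^3/(s\sqrt\Sigma)$, gives

$$
\begin{aligned}
d\omega^0&=f\,\omega^1\wedge\omega^0-h\,\omega^2\wedge\omega^0-2j\,\omega^2\wedge\omega^3, & d\omega^1&=h\,\omega^1\wedge\omega^2,\\
d\omega^3&=k\,\omega^1\wedge\omega^3+l\,\omega^2\wedge\omega^3+2p\,\omega^1\wedge\omega^0, & d\omega^2&=k\,\omega^1\wedge\omega^2 .
\end{aligned}
$$

The connection forms in the table, completed by $\omega^i{}_0=\omega^0{}_i$ and $\omega^j{}_i=-\omega^i{}_j$, satisfy $d\omega^\alpha=-\omega^\alpha{}_\beta\wedge\omega^\beta$. They are therefore those of the Levi-Civita connection. For $Q=0$ these are standard formulas [17].

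In the equatorial plane one has $h=j=l=0$, $k=\delta/r^2$, $p=a/r^2$ and $f=\partial_r(\delta/r)$. The $e_2$-derivatives of $f,k,p$ vanish there, and

$$
e_1(p)=-2pk,\quad e_1(k)=k(f-k),\quad e_2(h)=-p^2,\quad e_2(j)=-pk,\quad e_2(l)=-\frac{r^2+a^2}{r^4}.
$$

With these values the off-diagonal terms in $\Omega^\alpha{}_\beta=d\omega^\alpha{}_\beta+\omega^\alpha{}_\gamma\wedge\omega^\gamma{}_\beta$ cancel. What remains is $\Omega^{\alpha\beta}=K_{\alpha\beta}\,\omega^\alpha\wedge\omega^\beta$ (no sum), with

$$
K_{01}=3p^2-f^2-e_1(f),\qquad K_{23}=\frac{r^2+a^2}{r^4}-k^2,\qquad K_{02}=K_{03}=K_{12}=K_{13}=-fk-p^2 .
$$

Since $f^2+e_1(f)=\frac12(\Delta/r^2)''$ and $fk=(mr-a^2-Q^2)/r^4$, these reduce to (23).

## References

1. T. Rothman, G. F. R. Ellis and J. Murugan, *Class. Quantum Grav.* **18**, 1217 (2001).
2. R. Maartens, B. Mashhoon and D. R. Matravers, *Class. Quantum Grav.* **19**, 195 (2002); arXiv:gr-qc/0104049.
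3. D. Bini, R. T. Jantzen and B. Mashhoon, *Class. Quantum Grav.* **19**, 17 (2002); arXiv:gr-qc/0111028.
4. D. Bini, C. Cherubini, G. Cruciani and R. T. Jantzen, Geometric transport along circular orbits in stationary axisymmetric spacetimes, arXiv:gr-qc/0407004.
5. D. Bini, C. Cherubini, A. Geralico and R. T. Jantzen, Physical frames along circular orbits in stationary axisymmetric spacetimes, arXiv:1408.4598.
6. C. Furtado, G. Q. Garcia, A. Guvendi and A. M. de M. Carvalho, arXiv:2611.00568.
7. J.-A. Marck, *Proc. R. Soc. Lond. A* **385**, 431 (1983).
8. M. van de Meent, Analytic solutions for parallel transport along generic bound geodesics in Kerr spacetime, arXiv:1906.05090.
9. J. Lewowicz, *J. Differential Equations* **38**, 192 (1980).
10. M. Wojtkowski, *Ergodic Theory Dynam. Systems* **5**, 145 (1985).
11. V. Jurdjevic and H. J. Sussmann, *J. Differential Equations* **12**, 313 (1972).
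12. B. Carter, *Commun. Math. Phys.* **10**, 280 (1968).
13. A. Grenzebach, V. Perlick and C. Lämmerzahl, *Phys. Rev. D* **89**, 124004 (2014); arXiv:1403.5234.
14. H. Yoshino, K. Izumi, T. Shiromizu and Y. Tomikawa, Extension of photon surfaces and their area: Static and stationary spacetimes, arXiv:1704.04637.
15. P. G. Henriques and J. Natário, *J. Optim. Theory Appl.* **154**, 500 (2012).
16. Yu. V. Pavlov and O. B. Zaslavskii, Particle decay, Oberth effect and a relativistic rocket in the Schwarzschild background, arXiv:2111.09240.
17. B. O'Neill, *The Geometry of Kerr Black Holes* (A K Peters, Wellesley, 1995).
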